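\documentclass[a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Discrete minimal surfaces of least area]{Discrete minimal surfaces: absolute minimizers of area among all triangulations}
\author{Claude}
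\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that discrete minimal surfaces from integrable systems are exact solutions of the Plateau problem for triangulated surfaces with free combinatorics. Suppose orthogonal circle patterns converge smoothly to the Gauss map of a strictly area-minimizing disk without umbilics. Once the mesh is fine enough, the polyhedral surface given by the discrete Weierstrass representation has the least area among all oriented triangulated surfaces with the same boundary and no more triangles. It is the only minimizer, up to the choice of diagonals in its planar faces. The competitors may have any topology, any combinatorics and triangles of any shape.

The same is shown for discrete catenoids between two regular polygons. On the other hand, the critical points of area that come from P-nets with a non-conformal limit are not minimizers.

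The proof rests on a calibration that takes the sides of the triangles into account.
\end{abstract}

\maketitle

\section{Introduction}

Two facts underlie the classical theory of minimal surfaces. The Weierstrass representation produces these surfaces from holomorphic data, and the surfaces so produced have, on suitable domains, less area than any other surface with the same boundary. In discrete differential geometry the first fact has a well developed counterpart \cite{LY}. The subject of this paper is the second.

The variational approach of Pinkall and Polthier \cite{PP} asks for triangulated surfaces whose area is critical under motions of the vertices. The corresponding Plateau problem is to find, for a polygon $\Gamma$ and a number $n$, a surface of least area that spans $\Gamma$ and has at most $n$ triangles. Petrunin \cite{Pe} showed that disks which are minimizing in this sense are saddle. Identifying the minimizers is difficult. The area is not convex, it hardly changes when vertices slide along the surface, triangles can degenerate, and the number of combinatorial types grows at least exponentially. The convergence theory of Schumacher and Wardetzky \cite{SW} works with a priori bounds that exclude degeneration.

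The integrable systems approach of Bobenko and Pinkall \cite{BP96,BP99} gives explicit surfaces instead. Its holomorphic data are nets with cross ratio $-1$, or the orthogonal circle patterns of Schramm \cite{Sc,BHS}, and its definitions make no reference to area. Lam \cite{Lam} discovered that the surfaces built from P-nets, a class that contains both kinds of data, are nevertheless critical points of the total area. This is a first order statement for fixed combinatorics. It leaves open whether these surfaces minimize, even locally.

In this paper we show that they are absolute minimizers.

First, consider P-nets of mesh size $\eps$ that come from orthogonal circle patterns or from nets with cross ratio $-1$ and converge with all difference quotients. Assume that the limiting minimal disk is embedded, is strictly stable, and is the unique surface of least area with its boundary. Let $\Sigma_\eps$ be Lam's C-minimal surface, with each face cut into two triangles. We prove (Theorem \ref{thm:main}) that for all small $\eps$
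\[
\Area(\Sigma)+\frac{\eps^4}{24}\,n(\Sigma)\ \ge\ \Area(\Sigma_\eps)+\frac{\eps^4}{24}\,n(\Sigma_\eps)
\]
for \emph{every} oriented triangulated surface $\Sigma$ with the same boundary, where $n$ counts triangles. Equality holds only if $\Sigma$ is $\Sigma_\eps$ up to the choice of diagonals. There is no error term. For these boundaries, minimizing area with $n(\Sigma_\eps)$ triangles forces the triangles to pair up into planar quadrilaterals, the quadrilaterals to form a square grid, and the normals to solve an integrable equation.

Second, we treat a boundary that carries no holomorphic data. Between two coaxial regular $m$-gons that are not too far apart, the least area with a suitable number of triangles is attained, for large $m$, exactly by the discrete catenoid of Polthier and Rossman \cite{PR} (Theorem \ref{thm:cat}).

Third, criticality alone is not enough. If P-nets converge to a map that is not conformal, then their surfaces are still critical, but one can lower both the area and the number of triangles (Proposition \ref{prop:conv}).

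Our theorems require a fine mesh, and the threshold is not explicit. Umbilics are not treated.

The main tool is a sharp inequality for one triangle above the saddle $\frac12\Re\xi^2$. For a triangle with vertices on the saddle, the quantity involved is the interpolation error known from finite elements \cite{BS,Cao,Mi}. The vertices of a competitor need not lie on the smooth surface, and we compensate for this by a line integral over the sides that cancels between neighboring triangles. We combine the inequality with the classical calibration by a field of surfaces, and we cut off distant parts of a competitor as in proofs that stable surfaces minimize locally (compare \cite{Wh}). Splitting an energy into a cost per defect and an elastic part is familiar from crystallization \cite{Th,BPT}. That principal curvature meshes are favored by a different energy, built from dihedral angles, was observed by Pellis et al.\ \cite{PKDWP}.

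In section \ref{sec:pnet} we recall the surfaces associated with P-nets. In section \ref{sec:triangle} the inequality for one triangle is proved. In section \ref{sec:cal} it is turned into a calibration for triangulated surfaces. In section \ref{sec:min} we rule out defects and prove the three results above.

\section{Notations}

\begin{definition}
Let $\Gamma$ be a finite union of oriented closed polygons in $\R^3$. A \emph{triangulated surface spanning $\Gamma$} is a finite family $\Sigma$ of oriented triangles in $\R^3$ with a pairing of some of their sides. Paired sides are the same segment with opposite orientations, and the unpaired sides are the edges of $\Gamma$ or of a subdivision of $\Gamma$. We write $n(\Sigma)$ for the number of triangles and $\Area(\Sigma)$ for the sum of their areas.
\end{definition}

Triangles may degenerate and may intersect. Thus piecewise linear images of compact oriented surfaces of any genus are allowed.

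\begin{definition}
A compact oriented embedded minimal surface $M$ with smooth boundary is \emph{strictly minimizing} if it is strictly stable and every other integer rectifiable current with the same boundary has greater mass.
\end{definition}

Standard examples are the compact smooth subdomains of a minimal graph over an open convex set, and those in the interior of any area-minimizing surface. We refer to \cite{Fe} for slicing and compactness of currents.

The parameter space $\Pi$ is the plane $\C$ or, in section \ref{sec:cat}, the cylinder $\C/2\pi i\Z$. Its coordinate is $x=x_1+ix_2$, with unit vectors $\mathbf e_1=1$ and $\mathbf e_2=i$. The mesh size $\eps$ runs through a sequence tending to $0$, and \emph{the lattice} is a translate of $\eps\Z^2$. We fix a compact domain $\Omega\subset\Pi$ with smooth boundary and an open neighborhood $\mathcal O$ of it, which may be shrunk. We also fix unions $\Omega_\eps$ of closed lattice squares that are homeomorphic to $\Omega$ and converge to it. This means that they eventually lie in any given neighborhood of $\Omega$ and contain any given compact subset of its interior.

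The letters $c,C$ denote positive constants independent of $\eps$. For a family of smooth functions, $O(\eps^k)$ refers to all derivatives on compact sets. Derivatives are approximated to any order by finite differences, so that
\begin{equation}\label{eq:interp}
\text{a family that is $O(1)$ and vanishes on a translate of the lattice is $O(\eps^k)$ for every $k$.}
\end{equation}
If lattice functions converge with all difference quotients, then on compact sets they extend to functions converging in $C^\infty$: multiply by a cutoff and take the band-limited interpolant. We work with such extensions.

\section{Discrete minimal surfaces from P-nets}\label{sec:pnet}

A map $z$ from a square grid to $\C$, with distinct values at adjacent points, is a \emph{P-net} \cite{BP99} if
\[
\sum_{k=1}^4\frac{(-1)^k}{z_k-z_0}=0
\]
whenever $z_1,\dots,z_4$ are the neighbors of $z_0$ in cyclic order.

\begin{definition}
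A \emph{convergent family of P-nets} consists of smooth maps $z^\eps:\mathcal O\to\C$ that converge in $C^\infty$ to an orientation preserving local diffeomorphism, and whose values at the centers of the lattice squares form P-nets. The family is \emph{conformal} if $\partial_2z^\eps=i\,\partial_1z^\eps+O(\eps)$.
\end{definition}

\begin{example}\label{ex:explicit}
The maps $x_1+i\alpha x_2$ and $\exp(\alpha x_1+ix_2)$ with $\alpha>0$ are P-nets on every lattice. For the second this follows from $(e^w-1)^{-1}+(e^{-w}-1)^{-1}=-1$. They form conformal families if $\alpha=1+O(\eps)$, and then lead to Enneper's surface and the catenoid.
\end{example}

\begin{example}[Orthogonal circle patterns]\label{ex:schramm}
The intersection points of an orthogonal circle pattern form a P-net \cite{BP99,Lam}. Every convergent family of this kind is conformal. Indeed, the faces have real cross ratio, and the four numbers $1/(z_k-z_0)$ form a rectangle, whose diagonals have equal length. By \eqref{eq:interp} and Taylor's formula, $q=\partial_2z^\eps/\partial_1z^\eps$ satisfies $\Im q^2=O(\eps)$ and $|q|=1+O(\eps)$. As $\Im q\ge c$, we get $q=i+O(\eps)$. In the same way, smoothly convergent nets with cross ratio $-1$ give conformal families on their diagonal sublattices.

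Such patterns are abundant. B\"ucking \cite{Bu} proved that a locally injective holomorphic function, given near the closure of a bounded simply connected domain, is the $C^\infty$ limit on compact subsets of the centers of orthogonal circle patterns with square grid combinatorics. Each intersection point is the crossing of the diagonals of the four surrounding centers, so the intersection points converge smoothly as well.
\end{example}

Let $N=N^\eps=(2\Re z^\eps,2\Im z^\eps,|z^\eps|^2-1)/(1+|z^\eps|^2)$. For the lattice edge from $x$ to $x+\eps\mathbf e_a$, let $N_\pm$ be the values of $N$ at $x+\frac\eps2\mathbf e_a\pm\frac\eps2\mathbf e_b$, where $\{a,b\}=\{1,2\}$. The \emph{C-minimal surface} of the P-net \cite[Section 7.2]{Lam}, scaled by $\eps^2$, is defined on the lattice by
\begin{equation}\label{eq:weier}
f^\eps(x+\eps\mathbf e_a)-f^\eps(x)=\eps^2\,\frac{N_+\times N_-}{|N_+-N_-|^2}.
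\end{equation}
By \cite{Lam} the right side is closed, so $f^\eps$ exists if $\mathcal O$ is simply connected. Each face is planar and orthogonal to the value of $N$ at its center. The difference quotients of $f^\eps$ converge. After a translation we may therefore regard the $f^\eps$ as smooth maps converging to a map $f$.

\begin{lemma}\label{lem:smooth}
The smooth surface $f^\eps$ has mean curvature $O(\eps^2)$, and $f$ is a minimal immersion without umbilics. If the family is conformal, the fundamental forms of $f^\eps$ are
\[
\mathrm I=\Lambda\,(dx_1^2+dx_2^2)+O(\eps),\qquad \mathrm{II}=dx_1^2-dx_2^2+O(\eps),
\]
where $\Lambda=|\partial_1f^\eps\times\partial_2f^\eps|$.
\end{lemma}

\begin{proof}
Expand \eqref{eq:weier} at the midpoint of the edge and use \eqref{eq:interp}. This gives
\begin{equation}\label{eq:df}
\partial_1f^\eps=\frac{\partial_2N\times N}{|\partial_2N|^2}+O(\eps^2),\qquad
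\partial_2f^\eps=\frac{\partial_1N\times N}{|\partial_1N|^2}+O(\eps^2).
\end{equation}
Since $\det(\partial_1N,\partial_2N,N)\le-c$, the map $f^\eps$ is an immersion with unit normal $N+O(\eps^2)$. Moreover $\partial_1f^\eps\times\partial_2N+\partial_1N\times\partial_2f^\eps=N-N+O(\eps^2)$, which is the claim about the mean curvature. In the conformal case $\partial_1N$ and $\partial_2N$ are orthogonal and of equal length up to $O(\eps)$, and \eqref{eq:df} yields both fundamental forms.
\end{proof}

For small $\eps$ the faces are convex. We denote by $\Sigma_\eps$ the triangulated surface formed by the faces over $\Omega_\eps$, each cut along either diagonal, and by $\Gamma_\eps$ its boundary.

\begin{proposition}[Lam \cite{Lam}]\label{prop:crit}
For every choice of diagonals, $\Sigma_\eps$ is a critical point of the area under motions of its interior vertices.
\end{proposition}

\begin{proof}
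At a planar convex quadrilateral, the first variation of the area of its two triangles is the normal component of the variation of its vector area. In particular it does not depend on the diagonal. Up to a constant factor, the gradient at a vertex is then the sum over its four edges of
\[
\pm(N_+-N_-)\times\frac{N_+\times N_-}{|N_+-N_-|^2}=\mp\frac{N_++N_-}{2},
\]
with one sign for each lattice direction. Each of the four normals occurs twice, with opposite signs.
\end{proof}

\section{An inequality for one triangle}\label{sec:triangle}

Put $u(\xi)=\frac12\Re\xi^2$. Let $\Delta\subset\C$ be a positively oriented triangle with vertices $\xi_1,\xi_2,\xi_3$, area $A>0$ and sides $e_k=\xi_{k+1}-\xi_k=|e_k|e^{i\vartheta_k}$. Given heights $\eta_1,\eta_2,\eta_3\in\R$, let $v$ be the affine function with $v(\xi_k)=u(\xi_k)+\eta_k$. We define
\begin{equation}\label{eq:Phi}
\Phi(\xi,\eta)=\frac12\int_\Delta|\nabla(v-u)|^2-\frac1{12}\sum_k(\eta_{k+1}-\eta_k)\sin2\vartheta_k-\frac A6+\frac1{24}.
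\end{equation}
This is unchanged if $\Delta$ is translated or a constant is added to the heights, and we regard it as a function of the six remaining variables. A \emph{half square} is a triangle cut off by a diagonal from a unit square with sides parallel to the axes.

\begin{proposition}\label{prop:flat}
We have $\Phi\ge0$. Equality holds exactly if $\Delta$ is a half square and the heights are equal. At these points the Hessian of $\Phi$ is positive definite.
\end{proposition}

We need an elementary inequality.

\begin{lemma}\label{lem:elem}
Let a triangle inscribed in the unit circle have area $a>0$, and let $d$ be the modulus of the sum of its vertices. Then $d+2a\le3$, with equality only for right isosceles triangles. As a function of the shape, $3-d-2a$ has a non-degenerate minimum there.
\end{lemma}

\begin{proof}
Let $\gamma$ be the largest angle. Place its vertex at $e^{i\psi}$ and the other two at $e^{\pm i(\pi-\gamma)}$. With $\kappa=-\cos\gamma$ and $m=1-\cos\psi$ we have
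\[
d^2=(1+2\kappa)^2-4\kappa m,\qquad a=(\cos\psi-\kappa)\sin\gamma .
\]
If $\kappa\ge-\frac13$, it follows that
\[
3-d-2a=\frac{4m(1+3\kappa+m)}{1+2\kappa+2m+d}+2(1-\sin\gamma)(\cos\psi-\kappa).
\]
Both terms are non-negative. Their sum vanishes only at $\kappa=\psi=0$, where its leading part is $\psi^2+\kappa^2$.

If $\kappa<-\frac13$, the cotangents $p,q,r$ of the three angles exceed $\frac13$. Put $S=p+q+r$. We use the standard identities
\[
pq+qr+rp=1,\qquad a=\frac2{S-pqr},\qquad 9-d^2=4aS.
\]
Expanding $(p-\frac13)(q-\frac13)(r-\frac13)>0$ gives $S-pqr<\frac{10}9(S-\frac13)$. Hence
\[
S+a>\frac13+\Big(S-\frac13\Big)+\frac{9/5}{S-\frac13}\ge\frac13+\frac6{\sqrt5}>3 .
\]
So $d^2=9-4aS<(3-2a)^2$, and $2a\le3\sqrt3/2<3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Move the circumcenter to $0$. Let $R$ be the circumradius and put
\[
\sigma=\frac{\xi_1+\xi_2+\xi_3}R,\qquad \zeta=\frac{\overline{\xi_1\xi_2\xi_3}}{R^3},\qquad d=|\sigma|,\qquad a=\frac A{R^2}.
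\]
Note that $|\zeta|=1$. Write $\eta_k=\Re(\beta\xi_k)+\text{const}$ with $\beta\in\C$.

The cubic equation with roots $\xi_k$, divided by $\xi_k$, reads $\xi_k^2=R\sigma\xi_k+R\,\overline{\zeta\xi_k}+\text{const}$. Therefore the differential of $v-u$ is the real part of $(\beta+\frac R2(\sigma+\zeta)-\xi)\,d\xi$. The centroid of $\Delta$ is $R\sigma/3$, and the polar moment about it is $A\sum|e_k|^2/36=AR^2(9-d^2)/36$. Thus
\[
\int_\Delta|\nabla(v-u)|^2=A\Big(|P|^2+\frac{R^2(9-d^2)}{36}\Big),\qquad P:=\beta+\frac{R\sigma}6+\frac{R\zeta}2 .
\]
From $e_k/\bar e_k=-\xi_k\xi_{k+1}/R^2$ and $4iA=R^2\sum(\xi_{k+1}/\xi_k-\xi_k/\xi_{k+1})$ we obtain
\begin{equation}\label{eq:third}
\sum_k e^{2i\vartheta_k}e_k=\frac{4iA\bar\zeta}R .
\end{equation}
Since $\sum e^{-2i\vartheta_k}e_k=\sum\bar e_k=0$, the sum in \eqref{eq:Phi} equals $2A\Re(\beta\bar\zeta)/R$. Completing the square in $P$ gives
\[
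\frac{72\,\Phi}A=\Big|6P-\frac\zeta R\Big|^2+2\Re(\sigma\bar\zeta)-6+R^2(9-d^2)+\frac{3/a-1}{R^2},
\]
which can be rearranged as
\begin{equation}\label{eq:sos}
\frac{72\,\Phi}A=\frac{3(3-d-2a)}{(3-d)A}+\frac{(3+d)\big((3-d)R^2-1\big)^2}{(3-d)R^2}+2\big(d+\Re(\sigma\bar\zeta)\big)+\Big|6P-\frac\zeta R\Big|^2 .
\end{equation}
All four terms are non-negative. The first vanishes only if $\Delta$ is right isosceles, so that $d=1$. The second then requires $R^2=\frac12$, which means that the legs have length $1$. If a leg makes the angle $\vartheta$ with the real axis, then $\sigma\bar\zeta=-e^{4i\vartheta}$. So the third term is $2(1-\cos4\vartheta)$ and vanishes only for half squares. For these the last term is $36|\beta|^2$.

In this order the four terms have non-degenerate minima in the shape, the size, the angle $\vartheta$ and $\beta$. Hence the Hessian of their sum has no kernel.
\end{proof}

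\section{A calibration for triangulated surfaces}\label{sec:cal}

From here until section \ref{sec:nonconf} we make the following assumptions: the family $z^\eps$ is conformal, $f^\eps$ is single valued on $\mathcal O$, the limit $f$ embeds $\Omega$, and $M=f(\Omega)$ is strictly minimizing. We write
\[
\E(\Sigma)=\Area(\Sigma)+\frac{\eps^4}{24}\,n(\Sigma),\qquad U_s=\{p\in\R^3:\dist(p,M)\le s\}.
\]

\subsection{The excess of a triangle}

Let $L=\Delta_M-2K$ be the Jacobi operator of $f$. By strict stability there is a smooth function $\varphi>0$ with $L\varphi<0$ on $\Omega$, and hence on $\mathcal O$. Push the smooth surface $f^\eps$ along its normal by $t\varphi$. The resulting surfaces are the level sets of a function $t$ on a neighborhood of $M$ that does not depend on $\eps$. Put $X=\nabla t/|\nabla t|$, and extend the coordinate $x$ from $f^\eps$ so that it is constant along the integral curves of $X$. The point with coordinates $(x,t)$ is denoted by $F(x,t)$. These objects depend on $\eps$ and converge smoothly. Note that $F(x,0)=f^\eps(x)$.

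The closed form $\omega=\Lambda(x)\,dx_1\wedge dx_2$ has the value $J\langle X,\nu\rangle$ on a plane with unit normal $\nu$, for a function $J$ that equals $1$ at $t=0$. Closedness means $\partial_t\log J=-\Div X/|\nabla t|$. At $t=0$ we have $|\nabla t|=1/\varphi$, and $\Div X=O(\eps^2)$ by Lemma \ref{lem:smooth}, while $\partial_t\Div X$ converges to $-L\varphi$. So we can fix $r>0$ such that on $U_{4r}$
\begin{equation}\label{eq:J}
J=1+O(\eps^2)\,t-j\,t^2,\qquad j=O(1),\quad j\ge c .
\end{equation}

We add two terms to this classical calibration. The first is a closed form: we put
\[
\omega_\eps=\omega+\eps^2\rho(x)\,dx_1\wedge dx_2,
\]
where the function $\rho=\frac16+O(\eps)$ will be chosen in Lemma \ref{lem:square}. The second is a line integrand. Let $E_1,E_2$ be the Gram--Schmidt frame of $\partial_1f^\eps(x),\partial_2f^\eps(x)$. Let $\chi$ be a smooth function with $0\le\chi\le1$ that equals $1$ on $U_{3r}$ and is supported in $U_{4r}$. For a vector $e\ne0$ at $p\in\R^3$ set
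\[
\ell(p,e)=\chi(p)\,\frac{\langle X,e\rangle\langle E_1,e\rangle\langle E_2,e\rangle}{6|e|^2}.
\]
This is not linear in $e$, but it is odd and homogeneous of degree one. Its integral over a segment is therefore additive under subdivision and changes sign with the orientation.

Finally let $W(p,\nu)=\min\{1-\omega_\eps(\nu),\frac12\}$ for $p\in U_{2r}$, and $W=\frac12$ elsewhere.

\begin{definition}
The \emph{excess} of an oriented triangle $T\subset\R^3$ is
\[
D(T)=\eps^{-4}\int_TW-\eps^{-2}\oint_{\partial T}\ell+\frac1{24}.
\]
For $T$ in the domain of the coordinates, $D^\circ(T)$ is the same expression with $1-\omega_\eps$ in place of $W$ and $1$ in place of $\chi$.
\end{definition}

\begin{lemma}\label{lem:sum}
For each $\eps$ let $\Sigma$ span $\Gamma_\eps$, and assume $\limsup\Area(\Sigma)\le\Area(M)$. Then for small $\eps$
\[
\sum_{T\in\Sigma}D(T)\le\sum_{T\in\Sigma_\eps}D^\circ(T)+\eps^{-4}\big(\E(\Sigma)-\E(\Sigma_\eps)\big).
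\]
\end{lemma}

\begin{proof}
The cycles $\Sigma-\Sigma_\eps$ have bounded mass, and $\Sigma_\eps\to M$. By compactness and the uniqueness of $M$, the currents $\Sigma$ converge to $M$. Let $m(s)$ be the area of $\Sigma$ outside $U_s$. Lower semicontinuity of mass in the interior of $U_r$ shows that $m(r)\to0$.

For almost every $s$, the slice of $\Sigma$ at distance $s$ from $M$ is a cycle of length $l(s)\le-m'(s)$. For small $\eps$ there is such an $s\in(r,2r)$ with $l(s)^2\le m(s)/4$. Otherwise $m>0$ and $(\sqrt m)'\le-\frac14$ almost everywhere on this interval, which would give $m(r)\ge r^2/16$. Coning off the loops of the slice, we complete $\Sigma\cap U_s$ to a current in $U_{3r}$ with boundary $\Gamma_\eps$, adding area at most $m(s)/4$. The form $\omega_\eps$ is exact and has norm at most $2$. Hence
\[
\Area(\Sigma)-\int_{\Sigma_\eps}\omega_\eps\ \ge\ \int_{\Sigma\cap U_s}(1-\omega_\eps)+\frac{m(s)}2\ \ge\ \int_\Sigma W .
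\]
For both $\Sigma$ and $\Sigma_\eps$, the line integrals add up to $\oint_{\Gamma_\eps}\ell$. The claim follows.
\end{proof}

\subsection{Good and bad triangles}

We say that a triangle has \emph{parameters} $(x,s,\xi,\eta)$ if its vertices are
\begin{equation}\label{eq:par}
F(x+\eps\xi_k,\ \eps s+\eps^2\eta_k),\qquad \sum_k\xi_k=0,\quad\sum_k\eta_k=0 .
\end{equation}

\begin{lemma}\label{lem:exp}
On compact sets of parameters for which the $\xi_k$ form a positively oriented triangle $\Delta$ of area $A>0$,
\[
D^\circ(T)=\Phi\big(\xi,\varphi(x)\eta\big)+j(x,0)\Lambda(x)A\,s^2+O(\eps).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth}, the height of a point $F(x+\eps\xi,\eps s+\eps^2\eta)$ above the tangent plane of $f^\eps$ at $x$ is $\eps^2(u(\xi)+\varphi(x)\eta)+O(\eps^3)$, plus an affine function of $\xi$ that does not depend on $\eta$. Parametrize $T$ affinely by $\xi\in\Delta$. The height is affine along $T$. Hence the point $p(\xi)\in T$ has the coordinates
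\[
x+\eps\xi+O(\eps^2),\qquad t=\eps s+\eps^2\,\frac{(v-u)(\xi)}{\varphi(x)}+O(\eps^3),
\]
where $v$ is the affine function of section \ref{sec:triangle} for the heights $\varphi(x)\eta_k$. The metric of $T$ is $\eps^2\Lambda(x)(|d\xi|^2+O(\eps))$, and along $T$
\[
\langle X,dp\rangle=dt/|\nabla t|=\eps^2\,d(v-u)+O(\eps^3).
\]
With \eqref{eq:J} this gives
\[
1-\omega_\eps(\nu)=\eps^2\Big(\frac{|\nabla(v-u)|^2}{2\Lambda}+js^2-\frac1{6\Lambda}\Big)+O(\eps^3).
\]
On the $k$-th side, $\ell=\frac{\eps^2}{12}\sin2\vartheta_k\,d(v-u)+O(\eps^3)$. Integration yields the formula. All remainders come from Taylor's formula for functions that are bounded with all derivatives, so the estimates hold with all derivatives in the parameters.
\end{proof}

Fix a small $\delta>0$. A triangle is \emph{good} if it lies in $U_{3r}$ and has parameters with $(s,\xi,\eta)$ within $\delta$ of $(0,\xi^0,0)$, where $\xi^0$ is a positively oriented half square. All other triangles are \emph{bad}. On a good triangle $W\ge1-\omega_\eps$, so that
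\begin{equation}\label{eq:good}
D(T)\ge D^\circ(T)\ge-C\eps .
\end{equation}
The next lemma applies to triangles of every size and shape.

\begin{lemma}\label{lem:bad}
There is $c>0$ such that, for small $\eps$, every bad triangle has $D(T)\ge c$.
\end{lemma}

\begin{proof}
A degenerate triangle has $D=\frac1{24}$. Let $T$ have area $A>0$, circumradius $R$ and normal $\nu$, and let $Y$ be the component of $X$ tangent to $T$. By \eqref{eq:J} we have $W\ge G-C\eps^2$, where
\[
G=\min\big\{\tfrac12|\nu-X|^2+ct^2,\ \tfrac12\big\}\ \text{ on }U_{2r},\qquad G=\tfrac12\ \text{ elsewhere.}
\]
Note that $|Y|^2\le2G$. Let $g$ be the mean value of $G$ on $T$, and choose $p_0\in T$ with $G(p_0)\le g$.

\emph{Step 1: a bound for the line integral.} Identify the plane of $T$ with $\C$. Multiplying out the three linear forms in $\ell$ gives
\[
\ell(p,e)=\Re\big(h_1(p)\,e+h_3(p)\,e^2/\bar e\big),\qquad |h_3|\le\sqrt{2G}/24,
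\]
where $h_1,h_3$ have Lipschitz constant at most $C$. By Stokes' theorem, $\oint h_1\,dp$ and $\oint h_3\,dp$ have modulus at most $CA$. Let the sides $e_k$ have directions $\vartheta_k$, and let $e_1$ be the longest. Then
\[
\sum_ke^{2i\vartheta_k}\!\int_{e_k}\!h_3\,dp=h_3(p_0)\sum_ke^{2i\vartheta_k}e_k+e^{2i\vartheta_1}\!\oint h_3\,dp+\sum_k\big(e^{2i\vartheta_k}-e^{2i\vartheta_1}\big)\!\int_{e_k}\!\big(h_3-h_3(p_0)\big)dp .
\]
The last sum is at most $CA$ in modulus, because $|e^{2i\vartheta_k}-e^{2i\vartheta_1}|\le4A/(|e_k||e_1|)$ and $|h_3-h_3(p_0)|\le C|e_1|$. By \eqref{eq:third},
\[
\Big|\oint_{\partial T}\ell\Big|\le\frac{\sqrt{2g}\,A}{6R}+CA\le\frac{gA}{2\eps^2}+\frac{\eps^2A}{36R^2}+CA .
\]
Now $A/R^2\le3\sqrt3/4$ and $\frac1{24}-\frac{\sqrt3}{48}>\frac1{200}$. We conclude that
\begin{equation}\label{eq:crude}
D(T)\ge\eps^{-4}A\Big(\frac g2-C\eps^2\Big)+\frac1{200}.
\end{equation}

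\emph{Step 2: compactness.} If the lemma fails, there are bad triangles $T$ with $\limsup D(T)\le0$ along a subsequence. By \eqref{eq:crude} they satisfy $g\le C\eps^2$ and $A\ge c\eps^2$. Their diameters are bounded, since at most the fraction $C/\operatorname{diam}T$ of the area of $T$ lies in $U_{2r}$. So we may assume that $T$ converges to a compact convex set $T_0$ and $\nu$ to a vector $\nu_0$.

If $T$ is contracted towards any of its points by the factor $\sqrt\eps$, the mean value of $G$ on the image is at most $C\eps$. Hence every point of $T_0$ lies in $U_{2r}$ and on the surface $f$, and the normal of $f$ there is $\nu_0$. The Gauss map of $f$ is locally injective, so $T_0$ is a single point.

The derivative of $Y$ along $T$ converges to the derivative of the Gauss map at this point, which is invertible. Thus $|Y(p)-Y(q)|\ge c|p-q|$ on $T$. It follows that $g\ge c(\operatorname{diam}T)^2$, so $\operatorname{diam}T\le C\eps$. At $p_0$ we have $|\nu-X|+|t|\le C\eps$, and hence this holds on all of $T$. Then $t$ varies by at most $C\eps^2$ on $T$.

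We have shown that $T$ lies in $U_{3r}$ and that its parameters stay in a compact set as in Lemma \ref{lem:exp}. Moreover $D(T)\ge D^\circ(T)$. By that lemma and Proposition \ref{prop:flat}, every limit of $(s,\xi,\eta)$ has the form $(0,\xi^0,0)$. So $T$ is eventually good, a contradiction.
\end{proof}

\subsection{Squares}

Formula \eqref{eq:par} with $k=1,\dots,4$ also parametrizes quadrilaterals. We call $y=(s,\xi-\xi^0,\eta)$ the \emph{deviation} of the quadrilateral, where now $\xi^0$ lists the points $\frac12(\pm1\pm i)$ counterclockwise. Let $D^+(x,y)$ and $D^-(x,y)$ be the sums of $D^\circ$ over its two triangles, for the two choices of diagonal. The faces of $f^\eps$ are the quadrilaterals with $y=0$ and with $x$ the center of a lattice square.

\begin{lemma}\label{lem:square}
The function $\rho=\frac16+O(\eps)$ can be chosen so that
\begin{equation}\label{eq:jet}
D^\pm(x,0)=O(\eps^3),\qquad \partial_yD^\pm(x,0)=\eps\lambda_\eps(x)+O(\eps^3),
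\end{equation}
where the linear form $\lambda_\eps=O(1)$ is the same for both signs. For $x$ in a compact set and for small $|y|$ and $\eps$,
\begin{equation}\label{eq:hess}
\partial_y^2D^\pm\ge c,\qquad |\partial_x^2D^\pm|+|\partial_x\partial_yD^\pm|\le C(|y|+\eps).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exp} and Proposition \ref{prop:flat}, $D^\pm$ differs by $O(\eps)$ from a function that has, for every $x$, a uniformly non-degenerate minimum with value $0$ at $y=0$. This gives \eqref{eq:hess}, and it shows that $D^\pm(x,0)$ and $\partial_yD^\pm(x,0)$ are $O(\eps)$.

Start with $\rho=\frac16$. Adding $D^+(\cdot,0)$ to $\rho$ subtracts from $D^+(x,0)$ the integral of $\eps^{-2}D^+(\cdot,0)\,dx_1\wedge dx_2$ over the quadrilateral. This improves a bound $O(\eps^k)$ for $D^+(x,0)$ to $O(\eps^{k+1})$. After two such steps $D^+(x,0)=O(\eps^3)$.

The integrals of $\omega_\eps$ and $\ell$ depend only on the four sides. At a planar convex quadrilateral, the area and its first variation do not depend on the diagonal. So $D^+-D^-$ and its $y$-derivative vanish at the faces of $f^\eps$. By \eqref{eq:interp} both are $O(\eps^3)$ at all points $(x,0)$.
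\end{proof}

\section{Minimizers of the total area}\label{sec:min}

\subsection{Absence of defects}\label{sec:defect}

Suppose that for each $\eps$ in a subsequence we have a surface $\Sigma$ spanning $\Gamma_\eps$ with
\begin{equation}\label{eq:comp}
\E(\Sigma)\le\E(\Sigma_\eps).
\end{equation}
Then Lemma \ref{lem:sum} applies, because $\E(\Sigma_\eps)\to\Area(M)$. Let $b$ be the number of bad triangles of $\Sigma$.

Each side $pq$ of a good triangle has a \emph{type}, the vector of $\Z^2$ nearest to $(x(q)-x(p))/\eps$. Two good triangles that are paired along a side of diagonal type form a \emph{good square} $Q$, with parameters $(x_Q,y_Q)$. We take $\delta$ so small that Lemma \ref{lem:square} applies to all good squares. There are at most $C\eps^{-2}$ of them, since $\Area(\Sigma)$ is bounded. By the \emph{projection} of $Q$ we mean the convex quadrilateral in $\Pi$ spanned by the $x$-coordinates of its vertices.

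A side of diagonal type is too long to lie in an edge of $\Gamma_\eps$. Hence at most $3b$ good triangles do not belong to a good square. Lemmas \ref{lem:sum}, \ref{lem:bad} and \ref{lem:square} together with \eqref{eq:good} give
\begin{equation}\label{eq:master}
c\,b+c\sum_Q|y_Q|^2+\eps\sum_Q\lambda_\eps(x_Q)y_Q\ \le\ C\eps+\eps^{-4}\big(\E(\Sigma)-\E(\Sigma_\eps)\big).
\end{equation}
The linear term has modulus at most $C(\sum|y_Q|^2)^{1/2}$. Consequently
\begin{equation}\label{eq:bounded}
b\le C,\qquad \sum_Q|y_Q|^2\le C,\qquad \E(\Sigma)\ge\E(\Sigma_\eps)-C\eps^4 .
\end{equation}
To get $b=0$ we must show that the linear term tends to zero. The idea is that a bounded number of defects is invisible in the limit, so that the linear term becomes a first variation.

For a side $e=pq$ of a good square, directed so that its type is $\mathbf e_a$, put
\[
\theta_e=\Big(\frac{x(q)-x(p)-\eps\mathbf e_a}{\eps^2},\ \frac{t(q)-t(p)}{\eps^3}\Big)\in\R^3,\qquad \tau_e=\frac{t(p)+t(q)}{2\eps^2}.
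\]
Label the bottom, top, left and right sides of $Q$ by $\mathrm B,\mathrm T,\mathrm L,\mathrm R$, and set
\[
\tau=\tfrac12(\tau_{\mathrm B}+\tau_{\mathrm T}),\qquad\theta_1=\tfrac12(\theta_{\mathrm B}+\theta_{\mathrm T}),\qquad\theta_2=\tfrac12(\theta_{\mathrm L}+\theta_{\mathrm R}),\qquad\theta_0=\theta_{\mathrm B}-\theta_{\mathrm T}=\theta_{\mathrm L}-\theta_{\mathrm R}.
\]
After a fixed linear change of coordinates, $y_Q=\eps(\tau,\theta_1,\theta_2,\theta_0)$. Components in $\R^3$ are written as upper indices. We pass to a subsequence along which $\lambda_\eps$ converges uniformly to some $\lambda$.

\begin{lemma}\label{lem:limit}
Along a subsequence, the measures $\eps\sum_Qy_Q\,\delta_{x_Q}$ converge weakly to a function $(\tau,\theta_1,\theta_2,0)\in L^2(\Pi)$ that vanishes outside $\Omega$. The form $\theta=\theta_1dx_1+\theta_2dx_2$ is closed on $\Pi$, and $\theta^3=d\tau$.
\end{lemma}

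\begin{proof}
Call a side of a good square \emph{exceptional} if it is neither paired with a side of a good square nor a whole edge of $\Gamma_\eps$. If an edge of $\Gamma_\eps$ is subdivided, then all but at most one of its pieces belong to bad triangles. So there are at most $Cb$ exceptional sides, and at most $Cb$ edges of $\Gamma_\eps$ are not sides of good squares.

Let $m_\eps(x)$ be the number of projections of good squares that contain $x$. The function $m_\eps-1_{\Omega_\eps}$ is integer valued, has compact support, and has total variation at most $C\eps$. By the isoperimetric inequality
\begin{equation}\label{eq:cover}
\int_\Pi|m_\eps-1_{\Omega_\eps}|\le C\eps^2 .
\end{equation}
The projection of $Q$ has area $\eps^2(1+O(|y_Q|))$. It follows that $\eps^2\sum\delta_{x_Q}$ converges to Lebesgue measure on $\Omega$. By \eqref{eq:bounded} and the Cauchy--Schwarz inequality, a weak limit $(\tau,\theta_1,\theta_2,\theta_0)$ exists and lies in $L^2(\Omega)$.

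We may assume that the projected exceptional sides converge to a finite set $Z$. Let $\psi\in C_c^\infty(\Pi\setminus Z)$, and let $\psi_e$ be its value at the midpoint of the projection of $e$. For small $\eps$, a side with $\psi_e\neq0$ either occurs in two good squares in opposite positions, or is an edge of $\Gamma_\eps$ and has $\theta_e=0$ and $\tau_e=0$. Therefore
\[
\sum_Q(\psi_{\mathrm T}\theta_{\mathrm T}-\psi_{\mathrm B}\theta_{\mathrm B})=\sum_Q(\psi_{\mathrm R}\theta_{\mathrm R}-\psi_{\mathrm L}\theta_{\mathrm L})=0,
\]
and likewise with $\tau_e$ in place of $\theta_e$. Up to errors of size $C(\eps|y_Q|+\eps^2)$, the values $\psi_{\mathrm T},\psi_{\mathrm B}$ equal $\psi\pm\frac\eps2\partial_2\psi$ and the values $\psi_{\mathrm R},\psi_{\mathrm L}$ equal $\psi\pm\frac\eps2\partial_1\psi$, evaluated at $x_Q$. By \eqref{eq:bounded}, the sums
\[
\sum_Q(\eps\,\theta_1\partial_2\psi-\theta_0\psi),\qquad\sum_Q(\eps\,\theta_2\partial_1\psi-\theta_0\psi),\qquad\eps\sum_Q(\tau\,\partial_a\psi+\theta_a^3\psi)
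\]
are thus bounded. Multiply the first by $\eps^2$. Multiply the difference of the first two, and also the third, by $\eps$. In the limit
\[
\int\theta_0\psi=0,\qquad\int(\theta_1\partial_2\psi-\theta_2\partial_1\psi)=0,\qquad\int(\tau\,\partial_a\psi+\theta_a^3\psi)=0 .
\]
A finite set has capacity zero, so these identities hold for all $\psi\in H^1(\Pi)$.
\end{proof}

\begin{lemma}\label{lem:weak}
For every $w\in H_0^1(\Omega,\R^3)$ we have $\int_\Omega\lambda\,(w^3,\partial_1w,\partial_2w,0)=0$.
\end{lemma}

\begin{proof}
By density we may take $w$ smooth with compact support in the interior. Move the vertex $F(k,0)$ of $\Sigma_\eps$ to $F\big(k+\sigma\eps(w^1+iw^2)(k),\,\sigma\eps^2w^3(k)\big)$. The boundary is fixed, so $\sum D^\circ$ and $\eps^{-4}\Area$ differ by a constant. By Proposition \ref{prop:crit}, the derivative of $\sum D^\circ$ at $\sigma=0$ is zero. By \eqref{eq:jet}, it equals $\eps^2\sum\lambda_\eps\,(w^3,\partial_1w,\partial_2w,0)+O(\eps)$, summed over the centers of the lattice squares. Let $\eps\to0$.
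\end{proof}

\subsection{Disks}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C$ be a closed topological disk with smooth boundary, and let $z^\eps$ be a conformal family of P-nets on a neighborhood of $\Omega$. Suppose that the limit $f$ of the C-minimal surfaces embeds $\Omega$ and that $f(\Omega)$ is strictly minimizing. Then for all sufficiently small $\eps$, every triangulated surface $\Sigma$ spanning $\Gamma_\eps$ satisfies
\[
\Area(\Sigma)+\frac{\eps^4}{24}\,n(\Sigma)\ \ge\ \Area(\Sigma_\eps)+\frac{\eps^4}{24}\,n(\Sigma_\eps).
\]
Equality holds only if $\Sigma$ is $\Sigma_\eps$ with some choice of diagonals. In particular, up to this choice, $\Sigma_\eps$ is the unique surface of least area among those that span $\Gamma_\eps$ and have at most $n(\Sigma_\eps)$ triangles.
\end{theorem}

\begin{proof}
It suffices to show that any sequence of surfaces satisfying \eqref{eq:comp} has a subsequence along which $\Sigma$ is $\Sigma_\eps$ up to diagonals.

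\emph{Step 1: there are no bad triangles.} The form $\theta$ of Lemma \ref{lem:limit} is closed on $\C$ and vanishes on the connected set $\C\setminus\Omega$. So $\theta=dw$ with $w\in H_0^1(\Omega,\R^3)$, and $\tau=w^3$. By Lemma \ref{lem:weak}, the linear term in \eqref{eq:master} tends to zero. Since $b$ is an integer, we obtain
\begin{equation}\label{eq:perfect}
b=0\ \text{ for small }\eps,\qquad\sum_Q|y_Q|^2\to0 .
\end{equation}

\emph{Step 2: the combinatorics is that of $\Omega_\eps$.} Now $\Sigma$ consists of good squares, and no edge of $\Gamma_\eps$ is subdivided. The projections are positively oriented and their boundaries add up to $\partial\Omega_\eps$. Hence they cover almost every point of $\Omega_\eps$ exactly once, and nothing else. They are paired along whole sides, so they form a cell decomposition of $\Omega_\eps$. The cells around a vertex of this decomposition are connected by paired sides, so the vertex comes from a single point of $\R^3$.

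The types of the sides, multiplied by $\eps$, form a closed discrete $1$-form on this decomposition. Integrate it, starting from a boundary vertex. We get a map from the vertices to the lattice that fixes $\partial\Omega_\eps$ and takes every cell to a positively oriented lattice square. By the same count, it takes the cells bijectively to the squares of $\Omega_\eps$. It respects the pairing of sides, so it is an isomorphism of cell decompositions.

We may therefore write the vertices of $\Sigma$ as $F(k+d_k,t_k)$, where $k$ runs through the lattice points of $\Omega_\eps$, and $d_k=0$ and $t_k=0$ on the boundary. Along a side of $Q$, the displacement $d$ changes by at most $C\eps|y_Q|$. Summing along horizontal lattice paths from the boundary gives
\begin{equation}\label{eq:poincare}
\sum_k|d_k|^2\le C\sum_Q|y_Q|^2 .
\end{equation}
In particular $d_k\to0$ uniformly.

\emph{Step 3: convexity.} Give $\Sigma_\eps$ the diagonals of $\Sigma$. For $0\le\sigma\le1$, let $\mathcal A(\sigma)$ be the area of the surface with the vertices $F(k+\sigma d_k,\sigma t_k)$. Up to an additive constant,
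\[
\eps^{-4}\mathcal A(\sigma)=\sum_QD^\pm\big(x_Q^0+\sigma d_Q,\ \sigma y_Q\big),
\]
where $x_Q^0$ is the center of the lattice square and $d_Q$ is the mean of $d$ over its corners. By \eqref{eq:hess}, \eqref{eq:perfect} and \eqref{eq:poincare},
\[
\eps^{-4}\mathcal A''(\sigma)\ \ge\ c\sum_Q|y_Q|^2-o(1)\sum_Q\big(|d_Q|^2+|y_Q|^2\big)\ \ge\ \frac c2\sum_Q|y_Q|^2 .
\]
Proposition \ref{prop:crit} says that $\mathcal A'(0)=0$. The two surfaces have the same number of triangles, so \eqref{eq:comp} says that $\mathcal A(1)\le\mathcal A(0)$. Hence all $y_Q$ vanish, and $\Sigma=\Sigma_\eps$.
\end{proof}

With Example \ref{ex:schramm} we obtain the following.

\begin{corollary}
Let $g$ be holomorphic and locally injective near the disk $\Omega$. Let $f$ be the minimal surface with stereographic Gauss map $g$ and second fundamental form $dx_1^2-dx_2^2$. If $f(\Omega)$ is embedded and strictly minimizing, then it is a limit of polyhedral surfaces that come from orthogonal circle patterns and have the least area for their boundary and their number of triangles. Every non-umbilic point of a minimal surface has a neighborhood of this kind.
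\end{corollary}

\begin{example}
For $z^\eps(x)=x$, formula \eqref{eq:weier} gives a discrete Enneper surface. The part $|x|<1/\sqrt3$ of the smooth Enneper surface is a graph over a convex domain. So the theorem applies to every round disk $\Omega$ about $0$ of smaller radius.
\end{example}

\subsection{Catenoids}\label{sec:cat}

Fix $h>0$ with $2h<1+e^{-2h}$, that is, $h<0.639\ldots$ Consider the two coaxial circles of radius $\cosh h$ at heights $\pm h$. The catenoid $M$ of waist radius $1$ between them is strictly stable, since $h\tanh h<1$. The condition on $h$ says that its area $\pi(2h+\sinh2h)$ is less than that of the two flat disks. A least area current spanning the circles is smooth \cite{HS} and rotationally symmetric \cite{Sch}, and the other catenoid spanning them is unstable. So $M$ is strictly minimizing.

Let $\eps=2\pi/m$, and let $k$ be an integer nearest to $mh/\pi$. On the cylinder take $\Omega=\{|x_1|\le h\}$ and $\Omega_\eps=\{|x_1|\le k\eps/2\}$, with the lattice placed accordingly. For the P-net $\exp(\alpha x_1+ix_2)$, equation \eqref{eq:weier} is solved by
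\[
f^\eps(x)=\Big(\frac{\eps^2\cosh(\alpha x_1)}{4\sin\frac\eps2\,\sinh\frac{\alpha\eps}2}\,e^{ix_2},\ -x_1\,\frac\eps2\cot\frac\eps2\Big)\in\C\times\R .
\]
This is the discrete catenoid of \cite{PR}, with $mk$ trapezoids. At its boundary vertices, the ratio of radius to height is $(1+O(\eps^2))\cosh(h')/h'$ with $h'=\alpha k\eps/2$. The derivative of $\cosh(h)/h$ is not zero at our value of $h$. So we can choose $\alpha=1+O(\eps)$ such that the ratio is exactly $\cosh(h)/h$. After scaling, the boundary consists of two regular $m$-gons inscribed in the given circles. We call the scaled surface $K_m$.

\begin{theorem}\label{thm:cat}
For all large $m$, the discrete catenoid $K_m$ has the least area among all triangulated surfaces that span its two boundary $m$-gons and have at most $2mk$ triangles. It is the only minimizer, up to the choice of diagonals.
\end{theorem}

\begin{proof}
Undo the scaling. The family of P-nets is conformal, so section \ref{sec:cal} applies. We choose $\varphi$ and $\chi$ invariant under the rotations and reflections that fix the axis pointwise. Let $\Sigma$ have at most $2mk$ triangles and no more area than $\Sigma_\eps$. Then \eqref{eq:comp} holds and section \ref{sec:defect} applies. The proof of Theorem \ref{thm:main} used simple connectivity twice, and we replace these two arguments.

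In Step 1, the closed form $\theta$ can now be written as $dw+\kappa\,1_\Omega\,dx_1$ with $w\in H^1_0(\Omega,\R^3)$ and a constant $\kappa\in\R^3$. Since $\theta^3=d\tau$ on the whole cylinder, we have $\kappa^3=0$ and $\tau=w^3$. The last inequality of \eqref{eq:bounded} gives $n(\Sigma)\ge2mk-C$, so the number of good squares is $mk+O(1)$. The projection of $Q$ has area
\[
\eps^2\big(1+\eps(\theta_1^1+\theta_2^2)+O(|y_Q|^2)\big).
\]
We sum over $Q$, compare with \eqref{eq:cover} and divide by $\eps$. In the limit $\int(\theta_1^1+\theta_2^2)=0$, that is, $\kappa^1=0$.

The component $\kappa^2$ does not contribute to the linear term. Indeed, reflect a quadrilateral in the plane through the axis and $F(x,0)$, and reverse its orientation. This preserves the excess, exchanges the two diagonals, and reverses the shear $\theta_1^2$. Since $\lambda$ is the same for both diagonals, its coefficient of $\theta_1^2$ vanishes. So \eqref{eq:perfect} follows as before.

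In Step 2, integrate the types starting from the boundary circle $x_1=-k\eps/2$. This circle generates the fundamental group and has period $2\pi i$, so the integral is well defined on the cylinder. It fixes this circle and translates the other boundary circle by a lattice vector. We compute that vector in the universal cover. Each of the $m$ edges of the first circle starts a row of squares. The rows have no square in common and end on the second circle, since $x_1$ increases along them. If the translation were not zero, then $\sum|y_Q|\ge c$ along every row. This would give $\sum_Q|y_Q|^2\ge cm^2\eps^2$, contrary to \eqref{eq:perfect}. So both circles are fixed, and the rest of the proof is unchanged.
\end{proof}

\subsection{Non-conformal P-nets}\label{sec:nonconf}

By Proposition \ref{prop:crit}, every convergent family yields critical points of area. This includes the families of Example \ref{ex:explicit} with fixed $\alpha\ne1$. We show that these are not minimizers, however small the domain.

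\begin{proposition}\label{prop:conv}
Let $\Omega$ be a disk. Suppose the limit of a convergent family of P-nets is not holomorphic in the interior of $\Omega$. Then for small $\eps$ there is a triangulated disk spanning $\Gamma_\eps$ with fewer triangles and less area than $\Sigma_\eps$.
\end{proposition}

\begin{proof}
Choose an interior point $x_0$ where the limit is not conformal. Near $x_0$ let $\zeta$ be a conformal coordinate of $f$ with $\mathrm{II}=\Re d\zeta^2$. By \eqref{eq:df}, the parallelogram spanned by $\partial_1\zeta$ and $\partial_2\zeta$ at $x_0$ is not a square. Its area $A$ is therefore less than $A''=\frac12(|\partial_1\zeta|^2+|\partial_2\zeta|^2)$. Fix $A'$ with $A<A'<A''$.

Let $B$ be a square about $x_0$ made of lattice squares, whose side length converges to a small positive number. Let $f_1$ be the piecewise linear parametrization of $\Sigma_\eps$ on $B$. Let $f_2$ be the piecewise linear interpolant of $f^\eps$ on the triangulated grid with vertices $\zeta\in\eps\sqrt{A'}\,\Z^2$. Define $\omega$ near $f(B)$ as in section \ref{sec:cal}, with $\varphi=1$.

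Repeat the computation of Lemma \ref{lem:exp} in the coordinate $\zeta$, with $s=\eta=0$. It shows that each triangle contributes $\frac{\eps^4}2\int|\nabla(v-u)|^2+o(\eps^4)$ to $\int(1-\omega)$. Over a planar face, $\int|\nabla(v-u)|^2$ is at least the polar moment about the centroid, with equality for a square parallel to the axes. The polar moments of our parallelogram and our square are $AA''/6$ and $A'^2/6$.

Per unit of $\zeta$-area, $f_1$ thus contributes at least $\eps^2A''/12$ and has $2/(A\eps^2)$ triangles, whereas $f_2$ contributes $\eps^2A'/12$ and has $2/(A'\eps^2)$ triangles. These values hold up to factors that are close to $1$ when $B$ and $\eps$ are small. So $f_2$ saves at least $c\eps^2$ in $\int(1-\omega)$ and at least $c\eps^{-2}$ triangles.

It remains to join the two maps. On $B$ take, in each coordinate of $\R^3$, the median of
\[
f_1-\eps\dist(\cdot,\partial B),\qquad f_2,\qquad f_1+\eps\dist(\cdot,\partial B).
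\]
This map is piecewise linear. It equals $f_1$ on $\partial B$, and it equals $f_2$ outside a boundary strip of width $C\eps$. It is within $C\eps^2$ of $f^\eps$, and its derivative is within $C\eps$ of that of $f^\eps$. So the strip adds at most $C\eps^3$ to $\int(1-\omega)$. It can be triangulated, compatibly with the adjacent faces, using $C/\eps$ further triangles. Since $\int\omega$ depends only on the boundary, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R.~E. Bank and R.~K. Smith, \emph{Mesh smoothing using a posteriori error estimates}, SIAM J. Numer. Anal. 34 (1997).

\bibitem{BHS} A.~I. Bobenko, T. Hoffmann and B.~A. Springborn, \emph{Minimal surfaces from circle patterns: geometry from combinatorics}, Ann. of Math. 164 (2006).

\bibitem{BP96} A.~I. Bobenko and U. Pinkall, \emph{Discrete isothermic surfaces}, J. Reine Angew. Math. 475 (1996).

\bibitem{BP99} A.~I. Bobenko and U. Pinkall, \emph{Discretization of surfaces and integrable systems}, in: Discrete Integrable Geometry and Physics, Oxford Univ. Press, 1999.

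\bibitem{BPT} D.~P. Bourne, M.~A. Peletier and F. Theil, \emph{Optimality of the triangular lattice for a particle system with Wasserstein interaction}, Comm. Math. Phys. 329 (2014).

\bibitem{Bu} U. B\"ucking, \emph{Approximation of conformal mappings by circle patterns}, Geom. Dedicata 137 (2008); arXiv:0806.3833.

\bibitem{Cao} W. Cao, \emph{On the error of linear interpolation and the orientation, aspect ratio, and internal angles of a triangle}, SIAM J. Numer. Anal. 43 (2005).

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{HS} R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. 110 (1979).

\bibitem{Lam} W.~Y. Lam, \emph{Discrete minimal surfaces: critical points of the area functional from integrable systems}, Int. Math. Res. Not. (2018); arXiv:1510.08788.

\bibitem{LY} W.~Y. Lam and M. Yasumoto, \emph{Discrete minimal surfaces: Old and New}, arXiv:2510.23757.

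\bibitem{Mi} J.-M. Mirebeau, \emph{Optimally adapted meshes for finite elements of arbitrary order and $W^{1,p}$ norms}, Numer. Math. 120 (2012); arXiv:1101.1845.

\bibitem{PKDWP} D. Pellis, M. Kilian, F. Dellinger, J. Wallner and H. Pottmann, \emph{Visual smoothness of polyhedral surfaces}, ACM Trans. Graph. 38 (2019).

\bibitem{Pe} A. Petrunin, \emph{Area minimizing polyhedral surfaces are saddle}, Amer. Math. Monthly 122 (2015); arXiv:1403.3739.

\bibitem{PP} U. Pinkall and K. Polthier, \emph{Computing discrete minimal surfaces and their conjugates}, Experiment. Math. 2 (1993).

\bibitem{PR} K. Polthier and W. Rossman, \emph{Discrete constant mean curvature surfaces and their index}, J. Reine Angew. Math. 549 (2002).

\bibitem{Sch} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983).

\bibitem{Sc} O. Schramm, \emph{Circle patterns with the combinatorics of the square grid}, Duke Math. J. 86 (1997).

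\bibitem{SW} H. Schumacher and M. Wardetzky, \emph{Variational convergence of discrete minimal surfaces}, Numer. Math. 141 (2019); arXiv:1605.05285.

\bibitem{Th} F. Theil, \emph{A proof of crystallization in two dimensions}, Comm. Math. Phys. 262 (2006).

\bibitem{Wh} B. White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. 457 (1994).

\end{thebibliography}

\end{document}
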